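# The Zak transform without tilings: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri, Hernández and Paternostro used a Zak transform to classify the invariant subspaces of $L^2(X)$ when a countable abelian group acts on $X$ with a tiling set. We replace these hypotheses by a necessary and sufficient one. A nonsingular action of any locally compact second countable group has a Zak transform if and only if almost every ergodic component is an isometric action on a locally compact metric space with an invariant Radon measure. For groups of type I the transform classifies invariant subspaces by range functions. For abelian groups the transform along ergodic components is explicit and essentially unique. The action need not be free or proper, and need not have a fundamental domain.

## 1. Introduction

### 1.1. Setting and known results

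Throughout, $G$ is a locally compact second countable (lcsc) group with a Borel action on a standard Borel space $X$, and $\mu$ is a $\sigma$-finite quasi-invariant measure. By Mackey's cocycle theorem (see [Be]) there is a Borel Jacobian $J>0$ with
$$\mu(gA)=\int_AJ(g,x)\,d\mu(x),\qquad J(gh,x)=J(g,hx)J(h,x)\quad\text{for all }g,h,x.$$
The Koopman representation on $L^2(X)$ is
$$\Pi(g)f(x)=J(g^{-1},x)^{1/2}f(g^{-1}x).$$

The main theorem of [BHP1] assumes that $G$ is countable and abelian and that the translates of a set $C$ tile $X$. Then
$$Zf(\alpha)(c)=\sum_{g\in G}\Pi(g)f(c)\,\overline{\alpha(g)}\tag{1}$$
is a unitary onto $L^2(\widehat G;L^2(C))$. The closed invariant subspaces are exactly the spaces $\{f:Zf(\alpha)\in R(\alpha)\text{ a.e.}\}$, where $R$ is a *measurable range function*, that is, a measurable field of closed subspaces. (In [BHP1], $L^2(X)$ is only assumed separable. Passing to a standard model of the measure algebra loses nothing.)

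The strongest related results known to me are the following.

- Translations by a closed abelian subgroup are treated in [BHP1, §6] and [I1], and by a compact subgroup in [I2].
- Jüstel [Ju] constructs Zak transforms for strongly proper actions of abelian or unimodular type I groups.
- Tiling actions of countable nonabelian groups have an operator-valued Zak transform, which describes their invariant subspaces [BHPa, BHP2].
- Bownik and Iverson [BI] give abstract range-function models for admissible representations of abelian groups. The spectral theorem gives such a model for every representation of an abelian group, but provides no formula in terms of the values of $f$.

All the concrete transforms above require a standard orbit space and compact stabilizers. We determine exactly when a concrete transform exists.

### 1.2. Definitions

Replacing $\mu$ by an equivalent measure conjugates $\Pi$ by a multiplication operator and affects none of the properties below. Outside the examples, we therefore take $\mu$ to be a probability.

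We use the ergodic decomposition theorem [GS]. It provides a standard probability space $(C,\lambda)$, an invariant Borel map $p:X\to C$, and a disintegration $\mu=\int\mu_c\,d\lambda(c)$ over $p$. Each $\mu_c$ is an ergodic quasi-invariant probability with the same Jacobian $J$. Thus
$$L^2(\mu)=\int^\oplus L^2(\mu_c)\,d\lambda(c),\qquad \Pi=\int^\oplus\Pi_c\,d\lambda(c).$$
The algebra $L^\infty(C)$ acts on $L^2(\mu)$ through $p$. For a tiling action, $C$ can be identified with the tile.

A Zak transform will mean a decomposition into irreducibles that is computed by absolutely convergent sums or integrals of values of $f$.

**Definition 1.** Let $(S,\nu)$ be a standard $\sigma$-finite measure space, let $(\pi_s,H_s)$ be a measurable field of irreducible unitary representations of $G$, and let $(\pi,\mathcal H)$ be its direct integral. A *partial Zak transform* is an operator $Z:L^2(X)\to\mathcal H$ with $ZZ^*=1$ and $Z\Pi(g)=\pi(g)Z$ that has the form
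$$Zf(s)=\int_X f(x)\,e(s,x)\,d\beta_s(x).\tag{2}$$
Precisely, we require the following.

- The kernel $e(s,x)\in H_s$ is Borel.
- $(\beta_s)$ is a Borel family of probabilities, and each $\mu$-null set is $\beta_s$-null for a.e. $s$.
- There is a strictly positive Borel $v\in L^2(X)$ such that, whenever $|f|\le v$, the integral converges absolutely and (2) holds for a.e. $s$.

If $Z$ is unitary, it is a *Zak transform*. It is *adapted* if one can take $\beta_s=\mu_{q(s)}$ for a Borel map $q:S\to C$.

By truncating $f$ to $\{|f|\le nv\}$, formula (2) extends to every $f\in L^2(X)$ for which the integral converges absolutely for a.e. $s$.

Sums and Haar integrals over orbits fit the definition, because densities can be absorbed in $e$. In particular, (1) is an adapted Zak transform. One can take $v(gc)=a_gJ(g,c)^{-1/2}v_0(c)$ with positive $a\in\ell^1(G)$ and positive $v_0\in L^2(C)$.

**Definition 2.** An *isometric Radon system* $(Y,m)$ is a separable locally compact metric space $Y$ with a continuous isometric $G$-action whose orbits are all dense, together with a nonzero invariant Radon measure $m$. An ergodic action is *isometric Radon* if it is isomorphic to such a system, modulo null sets and up to equivalence of measures.

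Let $B(G)$ be the Fourier–Stieltjes algebra, the space of matrix coefficients of continuous unitary representations. Define
$$W=\{f\in L^2(\mu):\ \text{for a.e. }x,\ \ g\mapsto\Pi(g)f(x)\text{ agrees a.e. with an element of }B(G)\}.$$
By Fubini's theorem this does not depend on the Borel representative of $f$. Define $W_c\subset L^2(\mu_c)$ in the same way.

### 1.3. Results

**Theorem A (existence).** For any nonsingular action of any lcsc group, the following are equivalent.

1. There is a Zak transform.
2. There is an adapted Zak transform.
3. $W$ is dense in $L^2(X)$.
4. Almost every ergodic component is isometric Radon.

Moreover, for every action, $\overline W$ contains the initial space $(\ker Z)^\perp$ of every partial Zak transform, and is the initial space of an adapted one. We have $\overline W=\int^\oplus\overline{W_c}\,d\lambda$. Each $\overline{W_c}$ is either zero or the $L^2$ space of an isometric Radon factor, in the sense of §3.

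**Theorem B (abelian groups).** Let $G$ be abelian. A Zak transform exists if and only if a.e. component $(X,\mu_c)$ is isomorphic to an lcsc abelian group $K_c$ with its Haar measure class, on which $G$ acts by translation through a continuous homomorphism $\iota_c:G\to K_c$ with dense range. In that case:

1. There is an adapted Zak transform $Z:L^2(X)\to L^2(C\times\widehat G,\nu)$ with $q(c,\alpha)=c$ and $\pi_{(c,\alpha)}=\alpha$. Every adapted Zak transform has this form after relabelling $S$. Any two differ by multiplication by a nowhere zero function and a change of $\nu$ within its class.

2. Write the Haar measure of $K_c$ as $m_c=w_c^2\mu_c$. For $\nu$-a.e. $(c,\alpha)$ there is a unique $\chi\in\widehat{K_c}$ with $\alpha=\chi\circ\iota_c$. There are scalars $\kappa(c,\alpha)\ne0$ such that
$$Zf(c,\alpha)=\kappa(c,\alpha)\int_{K_c}\frac f{w_c}\,\chi\,dm_c$$
whenever $f\in L^2(X)$ and $f/w_c\in L^1(m_c)$ for a.e. $c$.

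3. Disintegrate $\nu=\int\lambda_\alpha\,d\rho(\alpha)$ over $\widehat G$. Then
$$R\mapsto\{f\in L^2(X):Zf(\cdot,\alpha)\in R(\alpha)\text{ for }\rho\text{-a.e. }\alpha\}$$
is a bijection from measurable range functions $R(\alpha)\subset L^2(C,\lambda_\alpha)$, modulo null sets, onto the closed invariant subspaces. The subspace generated by a countable set $\mathcal A$ has
$$R(\alpha)=\overline{\operatorname{span}}\{Z\phi(\cdot,\alpha):\phi\in\mathcal A\}.$$

The main theorem of [BHP1] is the case in which $G$ is countable and $K_c=G$. There $\rho$ is Haar measure and $\lambda_\alpha=\mu|_C$.

Now let $G$ be of type I, not necessarily unimodular, and fix a measurable field of representatives $(\sigma,H_\sigma)$ over its unitary dual $\widehat G$. Given a Zak transform, we may measurably identify each $\pi_s$ with the representative of its class [D, §§8.1–8.2]. Disintegrate $\nu=\int\nu^\sigma d\rho(\sigma)$ along $s\mapsto[\pi_s]$. The restriction of $Zf$ to the fibre over $\sigma$ is a vector $Z_\sigma f\in L^2(\nu^\sigma)\otimes H_\sigma$.

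**Theorem C (type I groups).** Let $G$ be of type I, and suppose that a.e. ergodic component is isometric Radon. For any Zak transform $Z$, the map
$$R\mapsto\{f\in L^2(X):Z_\sigma f\in R(\sigma)\otimes H_\sigma\text{ for }\rho\text{-a.e. }\sigma\}$$
is a bijection from measurable range functions $R(\sigma)\subset L^2(\nu^\sigma)$, modulo null sets, onto the closed invariant subspaces. The subspace generated by a countable set $\mathcal A$ has
$$R(\sigma)=\overline{\operatorname{span}}\{s\mapsto\langle Z\phi(s),\xi\rangle:\phi\in\mathcal A,\ \xi\in H_\sigma\}.$$

**What is new.** The new results are Theorem A, in both directions, and the criterion, formula and uniqueness in Theorem B. They extend the Zak-transform classification of invariant subspaces to the largest possible class of actions of type I groups. That class includes translations by non-closed subgroups, isometric actions on Riemannian manifolds, and all affine actions of abelian groups on $\mathbb R^d$ (§7). Once $Z$ exists, the passage to range functions is standard multiplicity theory, as it is in [BHP1].

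Several ingredients are classical. Carleman kernels have long been used for eigenfunction expansions, for instance by Mautner [M]. The packing argument in §3 is the one behind Weil's converse to Haar's theorem. Isometric factors of nonsingular actions are studied by Glasner and Weiss [GW]. The criterion in Theorem B is an analogue of the Halmos–von Neumann theorem.

## 2. A kernel forces Fourier–Stieltjes orbit functions

We shall use the following consequence of Fubini's theorem.

**(F)** Suppose that $F(g,x)$ is jointly Borel, that $F(\cdot,x)\in B(G)$ for a.e. $x$, and that $\Pi(g)f=F(g,\cdot)$ a.e. for each $g$. Then $f\in W$.

**Proposition 3.** If $Z$ is a partial Zak transform, then $\operatorname{ran}Z^*\subset\overline W$.

*Proof.* By rescaling $e$, we may assume that $\nu$ is finite. The measure $\int\delta_s\otimes\beta_s\,d\nu(s)$ on $S\times X$ has second marginal absolutely continuous with respect to $\mu$. It therefore equals $\int\nu_x\otimes\delta_x\,d\mu(x)$ for a Borel family of finite measures $\nu_x$ on $S$.

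The function $b(s)=\int v(x)\|e(s,x)\|\,d\beta_s(x)$ is finite a.e. Hence
$$\mathcal D=\Big\{\Phi\in\mathcal H:\int b(s)\|\Phi(s)\|\,d\nu(s)<\infty\Big\}$$
is a dense $\pi$-invariant subspace. For $\Phi\in\mathcal D$, Tonelli's theorem gives
$$\int\|\Phi(s)\|\,\|e(s,x)\|\,d\nu_x(s)<\infty\quad\text{for a.e. }x.\tag{3}$$
For $|f|\le v$, Fubini's theorem gives
$$\langle Z^*\Phi,f\rangle=\int\overline{f(x)}\int\langle\Phi(s),e(s,x)\rangle\,d\nu_x(s)\,d\mu(x).$$
So $Z^*\Phi$ equals the inner integral a.e. Applying this to $\pi(g)\Phi$, we obtain for each $g$
$$\Pi(g)Z^*\Phi(x)=\int\langle\pi_s(g)\Phi(s),e(s,x)\rangle\,d\nu_x(s)\quad\text{for a.e. }x.\tag{4}$$

Fix $x$ satisfying (3). On the set where neither vector vanishes, put $t(s)=(\|e(s,x)\|/\|\Phi(s)\|)^{1/2}$. Extend $t\Phi$ and $e(\cdot,x)/t$ by zero elsewhere. By (3), both are square integrable for $\nu_x$. The right side of (4) is the matrix coefficient of $\int^\oplus\pi_s\,d\nu_x(s)$ at these two vectors. By (F), $Z^*\mathcal D\subset W$. ∎

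## 3. Ergodic actions

We write $B(y,r)$ for an open ball.

**Lemma 4.** Let $G$ act continuously by isometries on a separable metric space $Y$, preserving a Borel measure $m$.

(a) If one orbit is dense, then all are, and $\operatorname{vol}(r):=m(B(y,r))$ does not depend on $y$.

(b) Suppose that $Y$ is locally compact and $m$ is Radon, and let $\Pi_Y$ be the Koopman representation. Put $k^r_y=1_{B(y,r)}/m(B(y,r))$ if $0<m(B(y,r))<\infty$, and $k_y^r=0$ otherwise. Put $A_r\varphi(y)=\langle\varphi,k^r_y\rangle$. Then
$$A_r\varphi(g^{-1}y)=\langle\Pi_Y(g)\varphi,k^r_y\rangle,\tag{5}$$
and $A_r\varphi\to\varphi$ in $L^2(m)$ as $r\to0$, for every $\varphi\in C_c(Y)$.

(c) In an isometric Radon system, for small $r$, $A_r$ is a self-adjoint contraction commuting with $\Pi_Y$. Also $A_r\to1$ strongly.

*Proof.* (a) The first claim follows from $d(gy,y')=d(y,g^{-1}y')$. Given $y,y'$ and $r'<r$, some translate of $B(y,r')$ lies in $B(y',r)$. Letting $r'\uparrow r$ gives $m(B(y,r))\le m(B(y',r))$, and symmetry gives equality.

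(b) Invariance gives (5). For small $r$, the $2r$-neighbourhood of $\operatorname{supp}\varphi$ is relatively compact, and $A_r\varphi$ vanishes outside the $r$-neighbourhood. On $\operatorname{supp}m$, the difference $|A_r\varphi-\varphi|$ is bounded by the modulus of continuity of $\varphi$ at $r$.

(c) For small $r$ we have $0<\operatorname{vol}(r)<\infty$, and $A_r$ has the symmetric invariant Markov kernel $1_{\{d(y,z)<r\}}/\operatorname{vol}(r)$. Apply Schur's test and (b). ∎

Let $(X,\mu)$ be ergodic. An *isometric Radon factor* consists of an isometric Radon system $(Y,m)$ and Borel maps $\theta:X\to Y$ and $w:X\to(0,\infty)$ such that
$$\theta(gx)=g\theta(x),\qquad J(g,x)^{1/2}w(gx)=w(x),\qquad\theta_*(w^2\mu)=m.$$
The first two identities are required a.e. for each $g$. The second says that $w^2\mu$ is invariant. The map
$$I\varphi=w\cdot(\varphi\circ\theta)$$
is then an intertwining isometry $L^2(m)\to L^2(\mu)$.

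Since the spaces are standard, $I$ is onto exactly when $\theta$ is an isomorphism modulo null sets. So the action is isometric Radon exactly when it has such a factor with $I$ onto.

**Proposition 5.** Let $(X,\mu)$ be ergodic. Every isometric Radon factor satisfies $\operatorname{ran}I\subset\overline W$. If $W\ne0$, some isometric Radon factor satisfies $\operatorname{ran}I=\overline W$. In particular, $W$ is dense if and only if the action is isometric Radon.

*Proof.* By (5),
$$\Pi(g)IA_r\varphi(x)=w(x)\langle\Pi_Y(g)\varphi,k^r_{\theta(x)}\rangle\quad\text{a.e.}$$
So $IA_r\varphi\in W$ by (F). Letting $r\to0$ proves the first claim.

Now suppose that $W\neq0$. Choose nonzero Borel functions $f_1,f_2,\dots$ dense in $W$.

*Step 1: an invariant measure.* Put
$$F^n_x(g)=\Pi(g)f_n(x),\qquad w_n(x)=\|F^n_x\|_{L^\infty(G)}.$$
Each $w_n$ is Borel and finite a.e. The cocycle identity gives, everywhere,
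$$F^n_{hx}(g)=J(h,x)^{-1/2}F^n_x(h^{-1}g),\qquad w_n(hx)=J(h,x)^{-1/2}w_n(x).\tag{6}$$
The invariant set $\{w_n=0\}$ is not conull, since $f_n\ne0$. By ergodicity it is null. We restrict to the invariant conull set where $0<w_n<\infty$ for all $n$.

Put $w=w_1$. By (6), $w^2\mu$ is invariant. Each ratio $w_n/w$ is invariant, hence constant a.e.

*Step 2: an isometric factor.* Let $Q$ be the unit ball of $L^\infty(G)$ with its compact metrizable weak* topology. The group acts on $Q$ by left translation. By (6), the Borel map
$$\theta:X\to Q^{\mathbb N},\qquad\theta(x)=\big(F^n_x/w_n(x)\big)_n,$$
is equivariant. Let $\Sigma$ be the support of $\theta_*\mu$, a closed invariant set.

If an open set $O$ meets $\Sigma$, then $\theta^{-1}(GO)$ is invariant and has positive measure, so it is conull. Using a countable base, we see that for a.e. $x$ the orbit closure of $\theta(x)$ is $\Sigma$.

Choose such an $x$ for which every coordinate of $\theta(x)$ belongs to $B(G)$. Write the $n$-th coordinate as $\langle\sigma_n(\cdot)\xi_n,\eta_n\rangle$, with $\sigma_n$ acting on a separable Hilbert space. Its left translates lie in
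$$Q_n=\{\langle\sigma_n(\cdot)\xi_n,\eta\rangle:\|\eta\|\le\|\eta_n\|\}.$$
The map $\eta\mapsto\langle\sigma_n(\cdot)\xi_n,\eta\rangle$ is both weak-to-weak* continuous and norm continuous. Hence $Q_n$ is weak* compact and norm separable, and $\Sigma\subset\prod_nQ_n$.

Give $\Sigma$ the metric
$$d(a,b)=\sum_n2^{-n}\|a_n-b_n\|_\infty .$$
It is separable because the $Q_n$ are norm separable. It is complete because $\Sigma$ is weak* closed in $Q^{\mathbb N}$. The action is isometric, and it is continuous because each $\sigma_n$ is strongly continuous. The two topologies on $\Sigma$ are comparable and Polish, so they have the same Borel sets.

Let $Y$ be the $d$-support of $\theta_*\mu$. The argument with invariant open sets, now applied to $d$, gives a dense orbit in $Y$. The measure $m=\theta_*(w^2\mu)$ on $Y$ is invariant and has full support. We do not yet know that it is $\sigma$-finite.

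*Step 3: recovering $f_n$.* The coordinates of a point $a\in Y$ are continuous functions on $G$. So $\varphi_n(a)=a_n(1_G)$ defines a continuous function on $Y$. By (6), for a.e. $(g,x)$,
$$\varphi_n(\theta(g^{-1}x))=\theta(x)_n(g)=\frac{F_x^n(g)}{w_n(x)}=\frac{f_n(g^{-1}x)}{w_n(g^{-1}x)}.$$
Fix one $g$ for which this holds for a.e. $x$. By nonsingularity,
$$f_n=w_n\cdot(\varphi_n\circ\theta)\quad\text{a.e.}\tag{7}$$
Since $w_n/w$ is constant, $\varphi_n$ is a nonzero element of $L^2(m)$.

*Step 4: local compactness.* For small $\varepsilon>0$, the set $\{|\varphi_1|>\varepsilon\}$ is nonempty, open and of finite measure. By Lemma 4(a), $\operatorname{vol}(2r)<\infty$ for some $r>0$. Also $\operatorname{vol}(\delta)>0$ for every $\delta>0$.

For $\delta<r$, a $\delta$-separated subset of a closed ball of radius $r$ therefore has at most $\operatorname{vol}(2r)/\operatorname{vol}(\delta/2)$ points. These balls are totally bounded and complete, hence compact. Thus $(Y,m)$ is an isometric Radon system. By (7), every $f_n$ lies in $\operatorname{ran}I$, so $\overline W\subset\operatorname{ran}I$. ∎

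## 4. Construction of the transform

Write $\langle\cdot,\cdot\rangle_c$ for the inner product of $L^2(\mu_c)$. Apply Gram–Schmidt, in each $L^2(\mu_c)$, to the indicators of a countable algebra generating the Borel sets. The coefficients are Borel in $c$. We obtain Borel functions $u_1,u_2,\dots$ on $X$ whose nonzero classes form an orthonormal basis of each $L^2(\mu_c)$. They belong to $L^2(\mu)$.

Let $\mathcal T$ be the set of positive contractions $T$ on $L^2(\mu)$ that commute with $\Pi(G)$ and $L^\infty(C)$ and satisfy the Carleman condition
$$N_T(x):=\Big(\sum_j|Tu_j(x)|^2\Big)^{1/2}<\infty\quad\text{a.e.}$$
Let $H_0$ be the closed span of the ranges of all $T\in\mathcal T$.

**Proposition 6.** There is an adapted partial Zak transform with initial space $H_0$.

*Proof.* We may assume that $H_0\neq0$.

*Step 1: a single operator.* Choose $T_n\in\mathcal T$ whose ranges span a dense subspace of $H_0$. Choose $0<a_n\le2^{-n}$ with
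$$\mu\{a_nN_{T_n}>2^{-n}\}<2^{-n},$$
and put $T=\sum_n a_nT_n$. By Minkowski's inequality and Borel–Cantelli, $N_T\le\sum_n a_nN_{T_n}<\infty$ a.e. So $T\in\mathcal T$. By positivity, $\ker T=\bigcap_n\ker T_n=H_0^\perp$.

*Step 2: diagonalization.* The space $H_0$ reduces $\Pi(G)$, $L^\infty(C)$ and $T$. In the commutant of $\Pi(G)|_{H_0}$, choose a maximal abelian von Neumann subalgebra $\mathfrak A$ containing the restrictions of $T$ and $L^\infty(C)$.

We use Mautner's decomposition theorem [D, §§8.3, 8.5, 18.7], which holds for every lcsc group. It gives a standard probability space $(S,\nu)$ and a unitary $H_0\to\int^\oplus H_s\,d\nu$ that carries $\mathfrak A$ onto $L^\infty(S)$ and $\Pi$ to a direct integral of irreducibles. Extend this unitary by zero on $H_0^\perp$, and call the result $Z$.

We have $ZT=\tau Z$ for a function $\tau$, and $\tau>0$ a.e. because $T$ is injective on $H_0$. The resulting normal unital homomorphism $L^\infty(C)\to L^\infty(S)$ is composition with a Borel map $q:S\to C$ satisfying $q_*\nu\ll\lambda$. Thus
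$$Z\big((b\circ p)f\big)=(b\circ q)Zf\qquad(b\in L^\infty(C)).\tag{8}$$
Every $\mu$-null set is $\mu_{q(s)}$-null for a.e. $s$.

*Step 3: the kernel.* Disintegrate $\nu=\int\nu_c\,d\lambda(c)$ over $q$, and put $z_j=Zu_j$. For a finitely supported sequence $(b_j)$, apply $\|Z\|\le1$ and (8) to $1_{p^{-1}(B)}\sum_j b_ju_j$, for all Borel $B\subset C$. This gives
$$\int\Big\|\sum_jb_jz_j(s)\Big\|^2d\nu_c(s)\le\sum_j|b_j|^2\quad\text{for a.e. }c.\tag{9}$$
Using rational coefficients and continuity, we can take the null set independent of $(b_j)$.

Define
$$M=\int\nu_c\otimes\mu_c\,d\lambda(c)=\int\delta_s\otimes\mu_{q(s)}\,d\nu(s),\qquad E_n(s,x)=\sum_{j\le n}\overline{Tu_j(x)}\,z_j(s).$$
Let $v=(1+N_T)^{-1}$, redefined as $1$ on the null set where $N_T=\infty$. By (9), for $n<n'$,
$$\int v^2\|E_{n'}-E_n\|^2\,dM\le\int v^2\sum_{j>n}|Tu_j|^2\,d\mu .$$
The right side tends to zero by dominated convergence. So there is a Borel field $E(s,x)\in H_s$ with $vE_n\to vE$ in $L^2(M)$.

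Let $|f|\le v$. Since $T$ is decomposable and self-adjoint,
$$Tf=\sum_j\langle f,Tu_j\rangle_{p(\cdot)}\,u_j\quad\text{in }L^2(\mu).$$
The coefficients are bounded by $1$. By (8), $ZTf$ is the limit in $\mathcal H$ of
$$\sum_{j\le n}\langle f,Tu_j\rangle_{q(s)}z_j(s)=\int f(x)E_n(s,x)\,d\mu_{q(s)}(x).$$
By Cauchy–Schwarz, the same integral with $E$ in place of $E_n$ converges absolutely for a.e. $s$. The two integrals differ in $\mathcal H$ by at most $\|v(E-E_n)\|_{L^2(M)}$. Therefore
$$\tau(s)Zf(s)=\int f(x)E(s,x)\,d\mu_{q(s)}(x)\quad\text{a.e.}$$
This is (2) with $e=E/\tau$ and $\beta_s=\mu_{q(s)}$. ∎

## 5. Proof of Theorem A

It remains to assemble the ergodic components measurably. We do this by selecting operators, which avoids having to choose the metric models measurably.

**Lemma 7.** If $f\perp H_0$, then $f\perp W_c$ in $L^2(\mu_c)$ for a.e. $c$.

*Proof.* Fix a Borel representative of $f$. Discard a null subset of $C$ so that $f\in L^2(\mu_c)$ for every $c$. Let $\mathcal T_c$ be the set of positive contractions $T$ on $L^2(\mu_c)$ that commute with $\Pi_c(G)$ and satisfy $N_T<\infty$ $\mu_c$-a.e.

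Suppose that $f\not\perp W_c$, and let $I$ be the isometry onto $\overline{W_c}$ from Proposition 5. For small $r$, the positive contraction $T=IA_r^2I^*$ commutes with $\Pi_c$ and satisfies
$$\langle Tf,f\rangle_c=\|A_rI^*f\|^2>0.$$
For every $h\in L^2(\mu_c)$ we have $Th(x)=\langle h,\,w(x)IA_rk^r_{\theta(x)}\rangle_c$ a.e. Bessel's inequality gives $N_T\le w\operatorname{vol}(r)^{-1/2}$ a.e. Hence $T\in\mathcal T_c$.

Let $P$ be the set of positive contractions on $\ell^2$, which is compact and metrizable in the weak operator topology. Let $U_c:\ell^2\to L^2(\mu_c)$ send the $j$-th basis vector to $u_j$. Since $U_cU_c^*=1$, the operators $T_{c,t}=U_ctU_c^*$ with $t\in P$ are exactly the positive contractions on $L^2(\mu_c)$. We claim that
$$\mathcal E=\{(c,t)\in C\times P:\ T_{c,t}\in\mathcal T_c,\ \langle T_{c,t}f,f\rangle_c>0\}$$
is Borel.

For Borel functions $h,h'$ lying in every $L^2(\mu_c)$, expansion in the $u_j$ shows that $\langle T_{c,t}h,h'\rangle_c$ is Borel in $(c,t)$. Commutation with $\Pi_c$ is expressed by the countably many equations
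$$\langle T_{c,t}\Pi(g)u_i,u_j\rangle_c=\langle T_{c,t}u_i,\Pi(g^{-1})u_j\rangle_c,$$
with $g$ in a countable dense subset of $G$. The Carleman condition is equivalent to
$$\lim_{n\to\infty}\lim_{k\to\infty}\lim_{l\to\infty}\int\min\Big(1,\frac1n\sum_{j\le k}\Big|\sum_{i\le l}\langle T_{c,t}u_j,u_i\rangle_c\,u_i\Big|^2\Big)d\mu_c=0,$$
because this iterated limit equals $\mu_c\{N_{T_{c,t}}=\infty\}$. This proves the claim.

The projection of $\mathcal E$ to $C$ is analytic, hence $\lambda$-measurable. It contains every $c$ with $f\not\perp W_c$. Suppose that it has positive measure. By the Jankov–von Neumann selection theorem [K, Theorem 18.1], there are a Borel set $B$ with $\lambda(B)>0$ and a Borel map $t:B\to P$ whose graph lies in $\mathcal E$.

The operator $T=\int_B^\oplus T_{c,t(c)}\,d\lambda(c)$, extended by zero, belongs to $\mathcal T$ and satisfies $\langle Tf,f\rangle>0$. This contradicts $f\perp H_0$. ∎

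*Proof of Theorem A.* Let
$$H_1=\{f\in L^2(\mu):f\in\overline{W_c}\text{ for a.e. }c\}.$$
This subspace is closed, because every convergent sequence in $L^2(\mu)$ has a subsequence converging in a.e. $L^2(\mu_c)$. It contains $W$, because a $\mu$-conull set is $\mu_c$-conull for a.e. $c$. Propositions 3 and 6 now give
$$H_0\subset\overline W\subset H_1.$$
Lemma 7 gives $H_0^\perp\subset H_1^\perp$. Hence $H_0=\overline W=H_1$.

Together with Propositions 3, 5 and 6, this proves the last paragraph of Theorem A and the equivalence of conditions 1–3. Testing on the $u_j$ shows that $H_1=L^2(\mu)$ if and only if $W_c$ is dense for a.e. $c$. By Proposition 5, this is condition 4. ∎

## 6. Range functions and the abelian case

*Proof of Theorem C.* A Zak transform exists by Theorem A. It identifies $\Pi$ with $\int^\oplus1\otimes\sigma\,d\rho(\sigma)$ acting on $\int^\oplus L^2(\nu^\sigma)\otimes H_\sigma\,d\rho(\sigma)$. Using measurable orthonormal bases, regard the spaces $L^2(\nu^\sigma)$ as a measurable field of subspaces of $\ell^2$.

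For a group of type I, the commutant of $\int^\oplus\sigma\,d\rho(\sigma)$ is the diagonal algebra $L^\infty(\rho)$ [D, §8.6]. The commutant of its countably infinite multiple is therefore $B(\ell^2)\,\overline\otimes\,L^\infty(\rho)$. The projections in this algebra are the measurable fields of projections on $\ell^2$, modulo null sets.

Closed invariant subspaces of $L^2(X)$ thus correspond to the fields whose ranges $R(\sigma)$ lie in $L^2(\nu^\sigma)$. This is the stated bijection, and it preserves inclusion in both directions.

The range function displayed in the theorem is measurable, since it is spanned by countably many measurable fields. It is the smallest one whose subspace contains $\mathcal A$. So it corresponds to the subspace generated by $\mathcal A$. ∎

*Proof of Theorem B.*

*The criterion.* Let $(Y,m)$ be an isometric Radon system for an abelian group $G$. By local compactness and density of the orbits, all closed balls of some fixed radius are compact. Hence $Y$ is complete.

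An orbit $Gy_0$ is an abelian group, identified with $G/G_{y_0}$, and its metric is translation invariant. Its completion $Y$ is therefore an lcsc abelian group, on which $G$ acts by translation through $\iota(g)=gy_0$. The Radon measure $m$ is invariant under a dense subgroup, so it is a Haar measure.

Conversely, every lcsc abelian group has a compatible invariant metric. The criterion now follows from Theorem A.

*Part 1.* Let $Z$ be any adapted Zak transform, rescaled so that $\nu$ is finite. Here $H_s=\mathbb C$ and $\pi_s=\alpha_s\in\widehat G$. Formula (2) implies (8).

Let $\mathfrak M$ be the abelian von Neumann algebra generated by $\Pi(G)$ and $L^\infty(C)$. Every element of $\mathfrak M'$ is decomposable. Almost all its fibres commute with a dense group of translations of $K_c$, hence with all translations, so they are Fourier multipliers. Thus $\mathfrak M'$ is abelian, and $\mathfrak M\subset\mathfrak M'\subset\mathfrak M''=\mathfrak M$. So $\mathfrak M$ is maximal abelian.

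The algebra $Z\mathfrak MZ^*\subset L^\infty(S)$ consists of functions of $(q(s),\alpha_s)$. By maximality it is all of $L^\infty(S)$. Therefore $s\mapsto(q(s),\alpha_s)$ identifies $S$, modulo null sets, with $C\times\widehat G$ carrying the image measure.

If $Z$ and $Z'$ are two transforms of this form, then $Z'Z^*$ intertwines multiplication by the functions $b(c)\alpha(g)$. It consequently intertwines multiplication by all bounded Borel functions on $C\times\widehat G$. So the two measures are equivalent, and $Z'Z^*$ is multiplication by a nowhere zero function.

*Part 2.* Fix $g$. Take $f=1_A\min(v,\Pi(g^{-1})v)$, with $A$ ranging over a countable generating algebra. Both $f$ and $\Pi(g)f$ are bounded by $v$. Insert (2) in the identity $Z\Pi(g)f=\alpha(g)Zf$ and change variables. For a.e. $s=(c,\alpha)$ this gives
$$J(g,x)^{1/2}e(s,gx)=\alpha(g)e(s,x)\quad\text{for }\mu_c\text{-a.e. }x.$$

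Let $G_0$ be a countable dense subgroup of $G$. For a.e. $s$, the function $\epsilon=e(s,\cdot)/w_c$ on $K_c$ then satisfies
$$\epsilon(k+\iota_c(g))=\alpha(g)\epsilon(k)\quad\text{a.e., for every }g\in G_0.$$
A measurable function invariant under a dense subgroup of translations is constant a.e. So $|\epsilon|$ is constant. This constant is nonzero for a.e. $s$, because $Z$ is onto.

Convolving $\epsilon$ with a suitable element of $C_c(K_c)$ gives a nonzero continuous function $\epsilon'$ satisfying the same relation everywhere. Its modulus is constant. By density, $\chi=\epsilon'/\epsilon'(0)$ is a character with $\chi\circ\iota_c=\alpha$, and it is the only such character. The function $\epsilon\overline\chi$ is invariant, so it equals a constant $\kappa\neq0$ a.e. Substituting $e(s,\cdot)=\kappa w_c\chi$ and $m_c=w_c^2\mu_c$ in (2) gives the formula.

*Part 3.* This is Theorem C with $S=C\times\widehat G$ and $H_\alpha=\mathbb C$. ∎

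## 7. Which actions qualify

**Corollary D.** An adapted Zak transform exists in each of the following cases.

(a) Almost every ergodic component is carried by an orbit whose stabilizer is compact, open or normal. This includes all proper actions on lcsc spaces. It also includes all actions of abelian or countable groups that have a Borel transversal, with arbitrary stabilizers.

(b) $G$ acts continuously by isometries on a separable locally compact metric space, and $\mu$ is an invariant Radon measure.

(c) $G$ acts through a continuous homomorphism $\psi:G\to L$, where $L$ is lcsc and the $L$-action has a Zak transform. In particular, this holds for left translations on $L$, whether or not $\psi(G)$ is closed.

(d) $G$ is abelian and acts continuously by affine maps on $\mathbb R^d$ with Lebesgue measure.

*Proof.* (a) An orbit $G/H$ carries a unique quasi-invariant measure class. If $H$ is compact, open or normal, then $G/H$ has a compatible invariant metric and an invariant Radon measure. So condition 4 of Theorem A holds. In the listed special cases the orbit space is countably separated, so each ergodic measure is carried by an orbit.

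(b) Lemma 4(b) shows that $W$ is dense.

(c) Formula (4) for the $L$-action holds for each element of $L$, in particular for each $\psi(g)$. Since $B(L)\circ\psi\subset B(G)$, (F) shows that $W$ is dense for the $G$-action.

(d) Let $L$ be the group of real points of the Zariski closure of the image of $G$ in the affine group. It is abelian. Orbits of real algebraic actions are locally closed, so every ergodic measure for $L$ is carried by an orbit [Z, §§2.1, 3.1]. Apply (a) to $L$, and then (c). ∎

For instance, (d) covers every commuting family of dilations and shears. This includes the dilations $2^j3^k$, which have no tile.

**Example.** Let $\mathbb Z^2$ act on $\mathbb R^2$ by $(m,n)\cdot(x,y)=(x,y+m+nx)$. Almost every orbit is dense in a vertical line, and there is no measurable fundamental domain. Here $C=\mathbb R$, $K_x=\mathbb R$, and the transform is
$$Zf(x,\alpha)=\int f(x,y)e^{2\pi i\xi y}\,dy,\qquad\alpha=(\xi,x\xi)\bmod\mathbb Z^2.$$
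The change of variables $(x,\xi)\mapsto(\xi,x\xi)$ shows that one can take $\rho$ to be Lebesgue measure on $[0,1)^2$, with
$$\lambda_\alpha=\sum_{k,l\in\mathbb Z}|\alpha_1+k|^{-1}\,\delta_{(\alpha_2+l)/(\alpha_1+k)}.$$
So the fibre measures in Theorem B can depend on $\alpha$ even when the spectrum is Lebesgue.

**Corollary E.**

(a) An ergodic action with no equivalent $\sigma$-finite invariant measure has no nonzero partial Zak transform.

(b) An ergodic probability-preserving action has a Zak transform if and only if $L^2(X)$ is spanned by finite-dimensional invariant subspaces.

(c) For $G=\mathbb Z$ or $\mathbb R$, a Zak transform exists if and only if a.e. ergodic component is either $G$ acting on itself or a rotation of a compact abelian group.

*Proof.* (a) Combine Proposition 3 with Step 1 of the proof of Proposition 5.

(b) Suppose that a Zak transform exists. The function $w$ of the isometric Radon model is invariant, hence constant, so $m$ is finite. The operators $A_r$ are then self-adjoint Hilbert–Schmidt operators in the commutant, and they converge strongly to $1$. Their eigenspaces for nonzero eigenvalues are finite-dimensional, invariant, and span $L^2$.

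Conversely, let $f$ lie in a finite-dimensional invariant subspace with orthonormal basis $(h_i)$. Then $\Pi(g)f=\sum_i\langle\Pi(g)f,h_i\rangle h_i$, so $f\in W$ by (F).

(c) By Weil's lemma [HR, Theorem 9.1], a continuous homomorphism from $\mathbb Z$ or $\mathbb R$ with dense range in a locally compact group is either an isomorphism or has compact target. Apply Theorem B. ∎

**Scope.** The nonexistence statements concern absolutely convergent formulas, as in Definition 1. They do not exclude expansions with distributional kernels. Theorem A needs no type I hypothesis, but that hypothesis cannot simply be dropped from Theorem C. For the free group $F_2$ acting on itself, the commutant is a factor of type $\mathrm{II}_1$, so its projections admit no such range-function description.
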